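\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmm}{Theorem}
\newtheorem{corr}[thmm]{Corollary}
\newtheorem{lemm}[thmm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Ext}{\operatorname{Ext}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Splitting the first homology of Peano continua]{A fixed point proof of the splitting of the first homology group of Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
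Conner, Herfort, Kent and Pave\v si\'c proved that when the first \v Cech homology group of a Peano continuum $X$ is torsion-free, $H_1(X)$ is the direct sum of that group and the homology shape kernel, which is cotorsion. We give a short proof. A single application of Banach's contraction principle, to families of small loops, shows both that the kernel is cotorsion and that $H_1(X)$ maps onto $\check H_1(X)$.
\end{abstract}

\maketitle

\setcounter{section}{1}
\section*{Introduction}

Singular homology can record much more about a Peano continuum than its polyhedral approximations do. For the Hawaiian earring, Eda and Kawamura found that $H_1$ is the direct sum of the \v Cech group $\Z^{\mathbb N}$ and an uncountable algebraically compact group \cite{EKearring}. Eda later obtained the same answer for every one-dimensional Peano continuum whose first homology is not finitely generated \cite{Eda2016}.

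Write a Peano continuum $X$ as the limit of an inverse sequence of finite polyhedra $P_i$. The projections induce a homomorphism
\[\phi\colon H_1(X)\longrightarrow \check H_1(X)=\varprojlim H_1(P_i)\]
to the first \emph{\v Cech homology group}, and $K=\ker\phi$ is the first \emph{homology shape kernel}. The purpose of this note is to give a simple proof of the following two results of Conner, Herfort, Kent and Pave\v si\'c \cite[Theorem 1 and Corollary 2]{CHKP}.

\begin{thmm}[\ref{thm: splitting}]
For a Peano continuum $X$, the group $K$ is cotorsion. If $\check H_1(X)$ is torsion-free, then $\phi$ has a section, so that $H_1(X)\cong\check H_1(X)\oplus K$.
\end{thmm}

\begin{corr}[\ref{cor: three-space}]
Every Peano continuum $X\subset\mathbb R^3$ satisfies $H_1(X)\cong\Z^\lambda\oplus K$ for some $\lambda\le\aleph_0$.
\end{corr}

We work with subgroups $A_1\ge A_2\ge\cdots$ of $H_1(X)$ generated by smaller and smaller loops, see Definition \ref{defn: An}. They satisfy $\check H_1(X)\cong\varprojlim H_1(X)/A_n$, and the theorem then comes down to one statement.

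\begin{lemm}[\ref{lem: equations}]
Given $a_n\in A_n$ and positive integers $m_n$, there are $b_n\in A_n$ with $b_n=a_n+m_nb_{n+1}$ for all $n\geq 1$.
\end{lemm}

\noindent The choice $m_n=n+1$ shows that $K$ is cotorsion. The choice $m_n=1$ shows that $\phi$ is onto, which is a theorem of Eda and Kawamura \cite{EKsurj}.

Recursive systems of equations of this kind go back to Higman \cite{Higman}. Eda used infinitely nested loops to prove completeness properties of singular homology groups \cite{Eda1991, Eda2016}. Herfort and Hojka characterized cotorsion groups by the solvability of such systems, and solved them when all the loops can be made small at one point \cite{HH}. The plan of the present proof is that of \cite{CHKP}: nest small loops with many different basepoints along a tree, and deduce both cotorsion and surjectivity. In particular, the lemma above is a homological counterpart of \cite[Lemma 3.3]{CHKP}.

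What is new is the way the equations are solved. In \cite{CHKP} each unknown is a single loop, parametrized explicitly along a space-filling curve. That construction is run first at each dyadic point and then along the whole curve, and the results are regrouped modulo commutators. Here there is one unknown loop for each member of each of a sequence of finite covers. The system then becomes the fixed point equation of a contraction, and there is nothing left to parametrize or regroup. Obtaining a curve from a contraction on a space of paths is a familiar device for self-similar curves, see Hutchinson \cite{Hutchinson}.

The proof needs neither pro-coverings nor the Herfort--Hojka characterization, and it uses no result of the papers cited so far. Apart from textbook material, it quotes only the classical facts that \v Cech homology of compacta is continuous and can be computed from Vietoris chains.

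\section{Definitions and notation}\label{sec: definitions}

\subsection*{Notational conventions}
Homology has integer coefficients. We write $\overline\alpha$ for the reverse of a path $\alpha$, and $[\alpha]$ for the \emph{homology} class of a loop $\alpha$. A concatenation $\alpha_1*\cdots*\alpha_r$ always spends time $1/r$ on each factor. The closure of a set $U$ is $\cl U$.

In Sections \ref{sec: definitions} and \ref{sec: construction}, $(X,d)$ may be any compact, locally path-connected metric space. This includes Peano continua and finite polyhedra.

\subsection*{Small loops}
Fix finite covers $\U_1,\U_2,\dots$ of $X$ by nonempty path-connected open sets such that
\begin{enumerate}[(i)]
\item every member of $\U_n$ has diameter at most $2^{-n}$, and
\item if $V,V'\in\U_{n+1}$ intersect (possibly $V=V'$), then $\cl(V\cup V')$ lies in a member of $\U_n$.
\end{enumerate}
For (ii), take the members of $\U_{n+1}$ to have diameter less than half a Lebesgue number of $\U_n$. Members of different covers are regarded as distinct, even if they are equal as sets. Fix a point $x_U$ in each member $U$ of each cover.

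\begin{defn}\label{defn: An}
Let $A_n\le H_1(X)$ be generated by the classes of loops that lie in a member of $\U_n$.
\end{defn}

By (ii), $A_{n+1}\le A_n$. Conjugating a loop in $U$ by a path in $U$ moves its basepoint to $x_U$ without changing its class, and loops at $x_U$ can be concatenated and reversed. Hence the elements of $A_n$ are exactly the sums
\begin{equation}\label{eq: sums}
\sum_{U\in\U_n}[\alpha_U],\qquad\text{where $\alpha_U$ is a loop in $U$ based at $x_U$.}
\end{equation}

\subsection*{\v Cech homology}
Let $\U$ be an open cover of $X$. The \emph{Vietoris chain group} $W_k(\U)$ is free abelian on the tuples $(y_0,\dots,y_k)$ of points lying in a common member of $\U$, with the usual boundary map. Put $H_1^v(X)=\varprojlim_{\U}H_1\bigl(W_*(\U)\bigr)$. The functor $H_1^v$ is naturally isomorphic to \v Cech homology defined by nerves \cite{Dowker}, and so it commutes with inverse limits of compact Hausdorff spaces \cite[Chapter X, Theorem 3.1]{ES}.

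Let $S_*(\U)$ be the complex generated by the singular simplices that lie in a member of $\U$. Its inclusion in the singular complex is an isomorphism on homology \cite[Proposition 2.21]{Hatcher}. Sending a simplex to its tuple of vertices gives chain maps $S_*(\U)\to W_*(\U)$, and these induce a homomorphism $v_X\colon H_1(X)\to H_1^v(X)$, natural in $X$.

The next lemma is the homological form of a known relation between Spanier groups and shape, compare Brazas and Fabel \cite{BF}. We include a direct proof.

\begin{lem}\label{lem: cech}
There is an isomorphism $\check H_1(X)\cong\varprojlim H_1(X)/A_n$ under which $\phi(c)=(c+A_n)_n$. In particular, $K=\bigcap_nA_n$.
\end{lem}

\begin{proof}
The chain map $S_*(\U_n)\to W_*(\U_n)$ is bijective in degree $0$. It is onto in each degree $k\ge1$: given $y_0,\dots,y_k\in U\in\U_n$, take a path $\gamma$ in $U$ with $\gamma(j/k)=y_j$, and precompose it with the affine map $\Delta^k\to[0,1]$ that sends the $j$th vertex to $j/k$. Since its kernel $R_*$ has $R_0=0$, the homology sequence gives an exact sequence
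\[R_1\longrightarrow H_1(X)\xrightarrow{\ v_n\ }H_1\bigl(W_*(\U_n)\bigr)\longrightarrow0.\]
The group $R_1$ is generated by the differences $\alpha-\beta$ of two paths with $\alpha(0)=\beta(0)$ and $\alpha(1)=\beta(1)$, each lying in some member of $\U_n$. Thus $\ker v_n$ is generated by the corresponding classes $[\alpha*\overline\beta]$. Condition (ii) now gives $\ker v_{n+1}\le A_n$, and taking $\beta$ constant gives $A_n\le\ker v_n$. As the $\U_n$ are cofinal among open covers,
\[H_1^v(X)\cong\varprojlim H_1(X)/\ker v_n\cong\varprojlim H_1(X)/A_n,\]
with $v_X(c)$ corresponding to $(c+A_n)_n$.

The same argument applies to each polyhedron $P_i$. There $A_n=0$ for large $n$, so $v_{P_i}$ is an isomorphism. Naturality gives the commutative square
\[
\begin{CD}
H_1(X) @>{\phi}>> \varprojlim H_1(P_i)\\
@V{v_X}VV @VV{\cong}V\\
H_1^v(X) @>{\cong}>> \varprojlim H_1^v(P_i),
\end{CD}
\]
which identifies $\phi$ with $v_X$.
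\end{proof}

\section{Main construction}\label{sec: construction}

\begin{lem}\label{lem: equations}
Given $a_n\in A_n$ and positive integers $m_n$, there are $b_n\in A_n$ with $b_n=a_n+m_nb_{n+1}$ for all $n\geq1$.
\end{lem}

\begin{proof}
Write $a_n=\sum_{U\in\U_n}[\alpha_U]$ as in \eqref{eq: sums}. For each $V\in\U_{n+1}$, choose one $U\in\U_n$ containing $\cl V$, call $V$ a \emph{child} of $U$, and choose a path $\eta_V$ in $U$ from $x_U$ to $x_V$.

Let $\mathcal L$ be the set of families $\beta=(\beta_U)$, indexed by the members of all the covers, in which $\beta_U$ is a loop in $\cl U$ based at $x_U$. Put
\[D(\beta,\beta')=\sup\bigl\{2^n\,d\bigl(\beta_U(t),\beta'_U(t)\bigr)\bigm| n\ge1,\ U\in\U_n,\ t\in[0,1]\bigr\}.\]
By (i), $D\le1$. Being a product of nonempty complete spaces of loops with the supremum metric, $(\mathcal L,D)$ is nonempty and complete. For $U\in\U_n$ with children $V_1,\dots,V_k$ (possibly $k=0$), set
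\[(T\beta)_U=\alpha_U*\bigl(\eta_{V_1}*\beta_{V_1}*\overline{\eta_{V_1}}*\cdots*\eta_{V_k}*\beta_{V_k}*\overline{\eta_{V_k}}\bigr)^{m_n},\]
read as a concatenation of $1+3km_n$ paths. This is a loop in $U$ at $x_U$, so $T$ maps $\mathcal L$ to itself.

At each time $t$, the points $(T\beta)_U(t)$ and $(T\beta')_U(t)$ either coincide or are $\beta_V(s)$ and $\beta'_V(s)$, for one child $V\in\U_{n+1}$ and one time $s$. Their distance is therefore at most $2^{-n-1}D(\beta,\beta')$, and so
\[D(T\beta,T\beta')\le\tfrac12D(\beta,\beta').\]
By Banach's contraction principle, $T$ has a fixed point $\beta$. For $U\in\U_n$, the loop $\beta_U=(T\beta)_U$ lies in $U$ and satisfies
\[[\beta_U]=[\alpha_U]+m_n\sum_{V\text{ a child of }U}[\beta_V].\]
Let $b_n=\sum_{U\in\U_n}[\beta_U]\in A_n$. Each $V\in\U_{n+1}$ is a child of exactly one $U$, so summing over $U\in\U_n$ gives $b_n=a_n+m_nb_{n+1}$.
\end{proof}

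\section{Cotorsion quotients and the splitting}

From now on $X$ is a Peano continuum.

\begin{defn}
An abelian group $B$ is \emph{cotorsion} when $\Ext(\Q,B)=0$.
\end{defn}

In that case $\Ext(F,B)=0$ for every torsion-free abelian group $F$. Indeed, $F$ embeds in $F\otimes\Q\cong\bigoplus\Q$, so $\Ext(F,B)$ is a quotient of $\prod\Ext(\Q,B)$.

Only the case $L=0$ of the next theorem is needed for the splitting, but the general case takes no longer.

\begin{thm}\label{thm: cotorsion}
Let $L\le H_1(X)$ and $\widehat L=\bigcap_n(L+A_n)$. Then $\widehat L/L$ is cotorsion. In particular, $K$ is cotorsion.
\end{thm}

\begin{proof}
Let $0\to\widehat L/L\to G\to\Q\to0$ be an exact sequence of abelian groups, and choose $g_n\in G$ over $1/n!$. Then $g_n-(n+1)g_{n+1}$ lies in $\widehat L/L$. Since $L\le\widehat L\le L+A_n$, it equals $a_n+L$ for some $a_n\in A_n\cap\widehat L$. Lemma \ref{lem: equations} gives $b_n\in A_n$ with $b_n=a_n+(n+1)b_{n+1}$. Iterating, we get $b_n\in\widehat L+\Z b_N\le L+A_N$ for every $N>n$, so $b_n\in\widehat L$.

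The elements $g'_n=g_n-(b_n+L)$ of $G$ still lie over $1/n!$, and they satisfy $g_n'=(n+1)g'_{n+1}$. Hence $1/n!\mapsto g'_n$ defines a homomorphism $\Q\to G$ that splits the sequence. For $L=0$ we have $\widehat L=K$ by Lemma \ref{lem: cech}.
\end{proof}

\begin{thm}[Eda--Kawamura]\label{thm: exact}
The sequence
\[0\longrightarrow K\longrightarrow H_1(X)\xrightarrow{\ \phi\ }\check H_1(X)\longrightarrow0\]
is exact.
\end{thm}

\begin{proof}
We must show that $\phi$ is onto. By Lemma \ref{lem: cech}, an element of $\check H_1(X)$ is a sequence $(c_n+A_n)_n$ with $c_{n+1}-c_n\in A_n$. Lemma \ref{lem: equations} gives $b_n\in A_n$ with $b_n=(c_{n+1}-c_n)+b_{n+1}$. Thus $c=c_n+b_n$ does not depend on $n$, and $\phi(c)=(c_n+A_n)_n$.
\end{proof}

\begin{thm}[Conner--Herfort--Kent--Pave\v si\'c]\label{thm: splitting}
For a Peano continuum $X$, the group $K$ is cotorsion. If $\check H_1(X)$ is torsion-free, then $\phi$ has a section, so that $H_1(X)\cong\check H_1(X)\oplus K$.
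\end{thm}

\begin{proof}
The first assertion is in Theorem \ref{thm: cotorsion}. If $\check H_1(X)$ is torsion-free, it follows that $\Ext\bigl(\check H_1(X),K\bigr)=0$, and the sequence of Theorem \ref{thm: exact} splits.
\end{proof}

As in \cite{CHKP}, Alexander duality supplies the hypothesis in $\mathbb R^3$.

\begin{cor}\label{cor: three-space}
Every Peano continuum $X\subset\mathbb R^3$ satisfies $H_1(X)\cong\Z^\lambda\oplus K$ for some $\lambda\le\aleph_0$, where $\Z^\lambda$ is the direct product.
\end{cor}

\begin{proof}
Let $P_i$ be the union of the closed dyadic cubes of side $2^{-i}$ that meet $X$. These finite polyhedra decrease to $X$, so $X=\varprojlim P_i$. By Alexander duality, $H^2(P_i)\cong\widetilde H_0(S^3\setminus P_i)$ is free. By the universal coefficient theorem, the finitely generated group $H_1(P_i)$ therefore has no torsion.

The image $G_i$ of $\check H_1(X)$ in $H_1(P_i)$ is thus free of finite rank, and $\check H_1(X)=\varprojlim G_i$. The maps $G_{i+1}\to G_i$ are onto, so they split. Hence $\check H_1(X)$ is the product of $G_1$ and the kernels of these maps, which is $\Z^\lambda$ for some $\lambda\le\aleph_0$. Now apply Theorem \ref{thm: splitting}.
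\end{proof}

\begin{rmk}
The cotorsion statement is phrased in \cite[Theorem 4]{CHKP} in terms of the shape topology on $\pi_1(X,x_0)$. Here is the translation, which was not needed above. In that topology the identity has a neighborhood basis consisting of the kernels $N_f$ of the homomorphisms induced by maps $f$ from $X$ to polyhedra. Let $h\colon\pi_1(X,x_0)\to H_1(X)$ be the Hurewicz map, whose kernel is the commutator subgroup $C$.

Each $h(N_f)$ contains some $A_n$, because $f$ sends all sufficiently small loops to nullhomotopic loops. Conversely, let $f$ be a based canonical map to the nerve of $\U_{n+1}$. By the main theorem of \cite[Section 5]{BF}, $N_f$ is generated by the path-conjugates of loops $\gamma_1*\gamma_2$ with each $\gamma_j$ lying in a member of $\U_{n+1}$. So $h(N_f)\le A_n$ by (ii).

It follows that a subgroup $H\ge C$ has closure $\overline H=\bigcap_fHN_f=h^{-1}(\widehat L)$, where $L=h(H)$. Thus $\overline C/C\cong K$, and $\overline H/H\cong\widehat L/L$ is cotorsion by Theorem \ref{thm: cotorsion}.
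\end{rmk}

\end{document}
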